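\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{review}[theorem]{Review}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pd}{\partial}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Exact sequences of tori and Birch-Tate formula}
\author{Claude}
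\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamazaki's Birch-Tate formula for a torus.
The snake lemma shows that the formula is compatible with
exact sequences of tori, and an elementary lemma on finite groups
then reduces it to the case of $\G_m$.
The same argument proves the function field analogue,
in a corrected form.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real number field, and put
$W_2(K)=H^0(K,\Q/\Z(2))$. Birch and Tate predicted the formula
\[ |\zeta_K(-1)|=\frac{|K_2(O_K)|}{|W_2(K)|}, \]
whose odd part is a theorem of Wiles \cite{wiles}.

Yamazaki \cite{yamazaki} extended it to a torus $T$ over $K$
with cocharacter group $X$.
The zeta function becomes the Artin $L$-function $L_K(X,s)$,
and $W_2(K)$ becomes $W^T(K)=H^0(K,X\otimes\Q/\Z(2))$.
The role of $K_2(O_K)$ is played by a subgroup $K^T(O_K)$
of Somekawa's group $K^T(K)=K(K;T,\G_m)$.
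(See \S\ref{sect:motivic} and \S\ref{sect:integral} for the definitions.)
The aim of this note is a simple proof of his main theorem.

\begin{theorem}[\cite{yamazaki} Theorem 1.4]\label{main}
Let $T$ be a torus over a totally real number field $K$.
Suppose that $T$ has a totally real splitting field
and admits a motivic interpretation.
Then $K^T(O_K)$ is finite, and up to a power of $2$ we have
\[ |L_K(X,-1)|=\frac{|K^T(O_K)|}{|W^T(K)|}. \]
\end{theorem}

The proof in \cite{yamazaki} first determines $K^T$ over local fields,
and derives the finiteness from a Hasse principle
based on the Poitou-Tate theorem.
It then shows that the right hand side is invariant under isogeny,
using Somekawa's reciprocity sequence for $T$,
the \'etale cohomology of rings of $S$-integers
and Tate's global Euler characteristic formula.
It ends with Artin induction, in the manner of Ono \cite{ono}.
Recently Chen \cite{chen} has removed both the hypothesis of
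a motivic interpretation and the power of $2$.
His proof, as outlined in \cite{chen} \S 1.5,
adds a new comparison of $K^T(K)$ with cohomology,
and again passes through the isogeny invariance of
a cohomological ratio and Artin induction.

We work with exact sequences of tori instead of isogenies.
The Galois modules involved are then divisible and have no $H^2$,
so the snake lemma shows that the right hand side is multiplicative
(Proposition \ref{mult}).
This is already enough: a multiplicative function on the lattices
of a finite group is determined by its values on permutation lattices
(Lemma \ref{swan}).
Thus the cohomology of the kernel of an isogeny is never computed,
and none of the arithmetic tools named in the last paragraph is needed.
Our arithmetic input consists of the classical theorems on $K_2$
(that is, the case $T=\G_m$), the bound $cd_p\le 2$,
and the rationality of the $L$-value.
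From \cite{yamazaki} we take only definitions.

Lemma \ref{swan} is not new. It is a form of Swan's theorem \cite{swan}
that $G_0(\Z[G])\to G_0(\Q[G])$ has finite kernel,
and we include a proof.
The reduction to cyclic groups in that proof is also a step in the usual
proof of Tate's Euler characteristic formula (\cite{milne} I \S 5);
our point is that this algebraic step is the only one required here.
Multiplicativity has been combined with Artin induction
for other special values, for example in \cite{gs, tran}.

We prove Lemma \ref{swan} in \S 2 and compute a local group in \S 3.
Theorem \ref{main} is proved in \S 4 together with
its function field analogue.
The latter needs a factor which is absent from
\cite{yamazaki} Theorem 4.8 (2) (see Remark \ref{correction}).

\subsection{Conventions}
For a finite group $G$, a $G$-lattice is a $\Z[G]$-module
which is free of finite rank over $\Z$.
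The absolute Galois group of a field $F$ is denoted by $G_F$.
The letter $p$ always stands for a prime different from $\Char(F)$,
and $\Q/\Z(2)$ is the sum of the $\Q_p/\Z_p(2)$ over such primes.
Given $p$ and a lattice $X$ for a finite quotient of $G_F$, we put
\[ M(X)=X\otimes\Q_p/\Z_p(2). \]
This is an exact functor of $X$.
The $p$-primary torsion subgroup of an abelian group $A$ is $A[p^\infty]$,
and the $p$-part of $a\in\Q^*$ is $[a]_p=p^{\ord_p(a)}$.

\section{Tori and lattices}

\subsection{Milnor $K$-group and motivic interpretation}\label{sect:motivic}
Let $T$ be a torus over a field $F$ with cocharacter group $X$.
Somekawa's group $K^T(F)$ is generated by symbols $\{a,b\}_{E/F}$
with $E/F$ finite, $a\in T(E)$ and $b\in E^*$ \cite{somekawa}.
The relations among them will play no role.
Let $\Z(2)$ be Lichtenbaum's complex \cite{lich1, lich2}.
Following \cite{yamazaki} Definition 2.7,
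$T$ is said to \emph{admit a motivic interpretation} if
$\{a,b\}_{E/F}\mapsto\Cor^E_F(a\cup b)$ defines an isomorphism
\[ c_F:K^T(F)\to H^2(F,X\otimes\Z(2)). \]
Lichtenbaum's triangles
$\Z(2)\overset{p^n}{\to}\Z(2)\to\mu_{p^n}^{\otimes2}\to\Z(2)[1]$
give a surjection
\begin{equation}\label{beta}
 \beta_F:H^1(F,M(X))\to H^2(F,X\otimes\Z(2))[p^\infty],
\end{equation}
natural in $F$.
Its kernel $H^1(F,X\otimes\Z(2))\otimes\Q_p/\Z_p$ is divisible.

\subsection{Multiplicative functions}
Let $G$ be a finite group.
A function $\phi$ from the isomorphism classes of $G$-lattices
to $\Q_{>0}$ is called \emph{multiplicative} if
$\phi(X)=\phi(X')\phi(X'')$ for every exact sequence
$0\to X'\to X\to X''\to0$ of $G$-lattices.

\begin{review}\label{rev:rep}
We use two facts from representation theory.
\begin{enumerate}
\item (Artin; \cite{serre-rep} \S 13.1.)
For any $G$-lattice $X$, there are an integer $m\ge1$ and
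finite direct sums $P,P'$ of lattices $\Z[G/D]$, with $D$ cyclic,
such that $(X^m\oplus P)\otimes\Q\cong P'\otimes\Q$.
\item (Brauer-Nesbitt; \cite{serre-rep} \S 15.2.)
If $Y,Y'$ are $G$-lattices with $Y\otimes\Q\cong Y'\otimes\Q$
and $\ell$ is a prime, then $Y/\ell Y$ and $Y'/\ell Y'$
have the same composition factors, counted with multiplicity.
\end{enumerate}
\end{review}

\begin{lemma}[cf. \cite{swan}]\label{swan}
If $\phi$ is multiplicative and $\phi(\Z[G/D])=1$
for all subgroups $D$ of $G$, then $\phi=1$.
\end{lemma}

\begin{proof}
Write a finite $G$-module $A$ as a quotient $Y/Y'$ of $G$-lattices,
and put $\phi(A)=\phi(Y)/\phi(Y')$.
This is well defined: if also $A=Y_1/Y_1'$, then the lattice
$Y\times_AY_1$ is an extension both of $Y$ by $Y_1'$ and of $Y_1$ by $Y'$.
Taking the inverse image in $Y$ of a submodule $B\subset A$,
we get $\phi(A)=\phi(B)\phi(A/B)$.
Hence $\phi(A)$ depends only on the composition factors of $A$.
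We claim that $\phi(A)=1$.

Suppose first that $A=\Ind_D^GB$ with $D$ cyclic.
We may assume that $B$ is a simple $D$-module.
A generator of $D$ then satisfies a cyclotomic polynomial on $B$.
Hence $B\cong O/\mathfrak l$, where $O=\Z[\zeta]$ is a cyclotomic
quotient of $\Z[D]$ and $\mathfrak l$ is a maximal ideal of $O$.
Choose $h\ge1$ such that $\mathfrak l^h$ is principal.
Then $\mathfrak l^h\cong O$ as $D$-lattices, and $O/\mathfrak l^h$
has $h$ composition factors, each isomorphic to $B$. Therefore
\[ \phi(A)^h=\phi(\Ind_D^GO)/\phi(\Ind_D^G\mathfrak l^h)=1. \]

In general, we may assume that $A$ is killed by a prime $\ell$.
Take $m,P,P'$ as in Review \ref{rev:rep} (1) for the lattice $\Z$.
By Review \ref{rev:rep} (2) and the exactness of $A\otimes_{\F_\ell}-$,
the modules $A^m\oplus(A\otimes P)$ and $A\otimes P'$
have the same composition factors.
Since $A\otimes\Z[G/D]\cong\Ind_D^GA$,
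the first case gives $\phi(A)^m=1$. The claim follows.

Finally, take $m,P,P'$ as in Review \ref{rev:rep} (1)
for an arbitrary $G$-lattice $X$.
Then $X^m\oplus P$ embeds in $P'$ with finite cokernel,
so the claim gives $\phi(X)^m=\phi(P')/\phi(P)=1$.
\end{proof}

\section{Local field}
Let $k$ be a non-archimedean local field
whose residue field has order $q$ prime to $p$.
Let $I\subset G_k$ be the inertia group
and $\sigma\in G_k/I$ the arithmetic Frobenius.
For a lattice $X$ on which $G_k$ acts through a finite quotient, put
\[ R(X)=H^1(I,M(X))^{G_k/I}. \]

\begin{lemma}\label{local}
\begin{enumerate}
\item The group $R(X)$ is finite, and its order is multiplicative in $X$.
\item The functor $R$ preserves surjections,
and it is exact on unramified lattices.
\item The group $H^1(k,M(X))$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=M(X)$, and let $\bar X$ be the group of coinvariants $X_I$
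modulo torsion.
As $I$ is an extension of $\Z_p(1)$ by a profinite group
of order prime to $p$, we have
\[ H^1(I,M)\cong\Hom(\Z_p(1),M_I)\cong\bar X\otimes\Q_p/\Z_p(1). \]
Fix a basis of $\Z_p(1)$. Then $R(X)$ is the kernel of
$1-q\sigma$ on $\bar X\otimes\Q_p/\Z_p$.
This operator is bijective on $\bar X\otimes\Q_p$,
where $\sigma$ has finite order.
So the snake lemma gives an isomorphism, functorial in $X$,
\[ R(X)\cong\coker(1-q\sigma:\bar X\otimes\Z_p\to\bar X\otimes\Z_p). \]
Thus $|R(X)|=[\det(1-q\sigma\mid(X\otimes\Q)_I)]_p$.
This proves (1), because $X\mapsto(X\otimes\Q)_I$ is exact.
The functor $X\mapsto\bar X$ preserves surjections and
is the identity on unramified lattices,
and $1-q\sigma$ is injective on $\bar X\otimes\Z_p$. This proves (2).

The kernel of $H^1(k,M)\to R(X)$ is the cokernel of $\sigma-1$ on $M^I$.
Since $M^I$ is a cofinitely generated $\Z_p$-module and
the kernel $H^0(k,M)$ of $\sigma-1$ is finite,
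the cokernel is finite too. This proves (3).
\end{proof}

\section{Global field}
Let $L/K$ be a finite Galois extension with group $G$,
either of totally real number fields
or of global fields of positive characteristic.
We let $C$ be $\Spec(O_K)$ in the first case,
and the smooth projective curve with function field $K$ in the second.
Unless stated otherwise, $v$ runs over the finite places of $K$
not dividing $p$, and $R_v$ is the functor $R$ of \S 3 for $k=K_v$.

\subsection{Classical results}

\begin{review}\label{rev:global}
Let $E$ be an intermediate field of $L/K$, and let
\[ \pd_E:K_2(E)\to\bigoplus_{w\nmid\infty}\F_w^* \]
be the tame symbol, where $\F_w$ is the residue field at $w$.
\begin{enumerate}
\item (Garland \cite{garland}, Bass-Tate \cite{bt}, Moore \cite{moore}.)
The kernel of $\pd_E$ is finite, so $K_2(E)$ is a torsion group.
For a number field, $\pd_E$ is surjective with kernel $K_2(O_E)$.
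For a function field with constant field $\F_q$,
its cokernel is $\F_q^*$.
\item (Tate \cite{tate76} \S\S 5--6.)
As $E$ has no complex place, there are isomorphisms
\begin{align*}
 H^1(E,\Q_p/\Z_p(2))&\cong K_2(E)[p^\infty],\\
 H^2(E,\Q_p/\Z_p(2))&\cong K_2(E)\otimes\Q_p/\Z_p=0.
\end{align*}
Under the first one, restriction to the inertia group at $w\nmid p$
corresponds, up to sign, to the tame symbol with values in
$\F_w^*[p^\infty]$.
\item (Wiles \cite{wiles}, Tate \cite{tate70}.)
The group $W_2(E)$ is finite, and
\[ |\zeta_E(-1)|=\frac{|\ker\pd_E|}{|\coker\pd_E|\cdot|W_2(E)|}. \]
For a number field this is meant up to a power of $2$.
For a function field it is exact,
and both sides are prime to the characteristic.
\item (\cite{serre-gc} II \S 4.)
If $p$ is odd or $\Char(K)>0$, then $cd_p(G_K)\le2$.
\item (Siegel \cite{siegel}, see also \cite{cl} \S 1; Weil \cite{weil}.)
For every $G$-lattice $X$, we have $L_K(X,-1)\in\Q^*$.
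\end{enumerate}
\end{review}

\subsection{Residue map and finiteness}
For a $G$-lattice $X$, we abbreviate $H^i(K,M(X))$ to $H^i(X)$.
A class in $H^1(X)$ is unramified at almost all places,
so restriction to the inertia groups defines a map, functorial in $X$,
\[ \pd_X:H^1(X)\to\bigoplus_vR_v(X). \]
Suppose that $X=\Z[G/D]$, and put $E=L^D$.
Shapiro's lemma identifies $H^i(X)$ with $H^i(E,\Q_p/\Z_p(2))$
and $R_v(X)$ with $\bigoplus_{w|v}\F_w^*[p^\infty]$,
compatibly with restriction.
Since $\F_w^*[p^\infty]=0$ for $w|p$,
Review \ref{rev:global} (2) shows that in this case
\begin{equation}\label{shapiro}
\begin{gathered}
 H^0(X)\cong W_2(E)[p^\infty],\\
 \ker\pd_X\cong(\ker\pd_E)[p^\infty],\qquad
 \coker\pd_X\cong(\coker\pd_E)[p^\infty].
\end{gathered}
\end{equation}

\begin{lemma}\label{finite}
Let $X$ be a $G$-lattice.
\begin{enumerate}
\item The groups $H^0(X)$, $\ker\pd_X$ and $\coker\pd_X$
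are finite for all $p$, and trivial for almost all $p$.
In the number field case, $\coker\pd_X=0$.
\item If $p$ is odd or $\Char(K)>0$, then $H^2(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=H^0(L,M(X))=X\otimes W_2(L)[p^\infty]$. Then $H^0(X)=W^G$.
The restriction from $H^1(X)$ to $H^1(L,M(X))$ has kernel $H^1(G,W)$,
and it maps $\ker\pd_X$ into $X\otimes(\ker\pd_L)[p^\infty]$.
By Lemma \ref{local} (2) and \eqref{shapiro},
a surjection $\Z[G]^n\to X$ makes $\coker\pd_X$
a quotient of $(\coker\pd_L)[p^\infty]^n$.
Now (1) follows from Review \ref{rev:global} (1)
and the finiteness of $W_2(L)$.

The group $H^2(X)$ is divisible,
because $M(X)$ is divisible and $cd_p(G_K)\le2$.
It is also killed by $|G|$, because $H^2(L,M(X))=0$
by Review \ref{rev:global} (2). This proves (2).
\end{proof}

\subsection{Description of $K^T(O_K)$ and $K^T(C)$}\label{sect:integral}
Let $T$ be a torus over $K$ which is split by $L$ and
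admits a motivic interpretation, and let $X$ be its cocharacter group.
The maps $\beta_{K_v}$ and $\beta_K$ of \eqref{beta} are bijective,
since their sources contain no non-zero divisible subgroup.
For $K_v$, this follows from Lemma \ref{local} (3).
For $K$, a divisible subgroup of $H^1(X)$ has trivial image in each
finite group $R_v(X)$, so it lies in the finite group $\ker\pd_X$.

In \cite{yamazaki} Definition 4.2, the group $K^T(C)$
(written $K^T(O_K)$ for a number field) is defined as a direct sum
over $p\ne\Char(K)$. Its $p$-component is the common kernel of the maps
\[ K^T(K)[p^\infty]\to H^2(K_v,X\otimes\Z(2))[p^\infty]
   \xrightarrow{\beta_{K_v}^{-1}}H^1(K_v,M(X))\to R_v(X). \]
The first arrow is base change to $K_v$ followed by the symbol map.
In other words, it is induced by
$\{a,b\}_{E/K}\mapsto\sum_{w|v}\Cor^{E_w}_{K_v}(a\cup b)$.
By the double coset formula, it equals $c_K$ followed by
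restriction to $K_v$.
As $\beta$ is natural, the whole composite is the $v$-component of
$\pd_X\circ\beta_K^{-1}\circ c_K$. Hence
\begin{equation}\label{compare}
 K^T(C)[p^\infty]\cong\ker\pd_X,\qquad W^T(K)[p^\infty]=H^0(X).
\end{equation}
We write $Q^T(C)$ for the direct sum over $p$ of the cokernels of
the same maps $K^T(K)[p^\infty]\to\bigoplus_vR_v(X)$,
so that $Q^T(C)[p^\infty]=\coker\pd_X$.
By Lemma \ref{finite} (1), the groups $K^T(C)$, $W^T(K)$ and $Q^T(C)$
are finite, and $Q^T(C)=0$ in the number field case.

\subsection{Exact sequences}
In this subsection we assume that $p$ is odd or $\Char(K)>0$.
For a homomorphism $f$ with finite kernel and cokernel,
put $i(f)=|\ker f|/|\coker f|$. For any $G$-lattice $X$, put
\[ \chi(X)=i(\pd_X)/|H^0(X)|. \]

\begin{proposition}\label{mult}
The function $\chi$ is multiplicative.
\end{proposition}

\begin{proof}
Let $S$ be the finite set of those $v$ which ramify in $L$.
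Let $\pd^S_X$ be the composite of $\pd_X$ with the projection onto
$R^S(X)=\bigoplus_{v\notin S}R_v(X)$. Then
\[ i(\pd^S_X)=i(\pd_X)\prod_{v\in S}|R_v(X)|. \]
By Lemma \ref{local} (1), it suffices to show that
$i(\pd_X^S)/|H^0(X)|$ is multiplicative.

Let $0\to X'\to X\to X''\to0$ be exact, and let $N$ be
the image of the connecting map $H^0(X'')\to H^1(X')$. Then
\[ |H^0(X)|=|H^0(X')|\cdot|H^0(X'')|/|N|. \]
In the commutative diagram
\[
\begin{CD}
0 @>>> H^1(X')/N @>>> H^1(X) @>>> H^1(X'') @>>> 0\\
@. @VVV @VV{\pd^S_X}V @VV{\pd^S_{X''}}V @.\\
0 @>>> R^S(X') @>>> R^S(X) @>>> R^S(X'') @>>> 0,
\end{CD}
\]
the upper row is exact by Lemma \ref{finite} (2),
and the lower row by Lemma \ref{local} (2).
The left vertical map is induced by $\pd^S_{X'}$,
which kills $N$ because $R^S(X')\to R^S(X)$ is injective.
The snake lemma gives
\[ i(\pd^S_X)=i(\pd^S_{X'})\cdot i(\pd^S_{X''})/|N|. \]
Dividing this by the formula for $|H^0(X)|$ proves the assertion.
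\end{proof}

\begin{corollary}\label{value}
We have $\chi(X)=[L_K(X,-1)]_p$ for every $G$-lattice $X$.
\end{corollary}

\begin{proof}
Put $\phi(X)=\chi(X)/[L_K(X,-1)]_p$.
It is multiplicative, by Proposition \ref{mult} and
the additivity of Artin $L$-functions.
We have $L_K(\Z[G/D],s)=\zeta_E(s)$ with $E=L^D$.
So $\phi(\Z[G/D])=1$ by \eqref{shapiro} and Review \ref{rev:global} (3),
and Lemma \ref{swan} gives $\phi=1$.
\end{proof}

\subsection{Main result}
The first part of the next statement is Theorem \ref{main}.

\begin{theorem}\label{main2}
Let $T$ be a torus over a global field $K$ which admits
a motivic interpretation, and let $X$ be its cocharacter group.
\begin{enumerate}
\item
If $K$ and some splitting field of $T$ are totally real,
then $K^T(O_K)$ is finite, and up to a power of $2$ we have
\[ |L_K(X,-1)|=\frac{|K^T(O_K)|}{|W^T(K)|}. \]
\item
If $\Char(K)>0$, then $K^T(C)$ and $Q^T(C)$ are finite, and
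\[ |L_K(X,-1)|=\frac{|K^T(C)|}{|Q^T(C)|\cdot|W^T(K)|}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Take for $L$ the minimal splitting field of $T$.
It is finite and Galois over $K$, and totally real in case (1).
The finiteness was shown in \S\ref{sect:integral}.
By \eqref{compare}, the $p$-part of the right hand side is $\chi(X)$,
for every odd $p$ in case (1) and every $p\ne\Char(K)$ in case (2).
By Corollary \ref{value}, this is also the $p$-part of the left hand side.
It remains to see that both sides of (2) are prime to $\Char(K)$.
For the right hand side this holds by definition.
For the left hand side it follows from Review \ref{rev:global} (3),
since by Review \ref{rev:rep} (1) a power of $L_K(X,-1)$
is a product of numbers $\zeta_E(-1)^{\pm1}$.
\end{proof}

\begin{remark}\label{correction}
Part (2) is stated in \cite{yamazaki} Theorem 4.8
without the factor $|Q^T(C)|$, but this factor cannot be omitted.
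For $K=\F_q(t)$ and $T=\G_m$, we have
$\zeta_K(-1)=1/((q-1)(q^2-1))$ and $|W_2(K)|=q^2-1$.
Their product $1/(q-1)$ is not the order of a group when $q>2$.
\end{remark}

\begin{remark}
The method also works at $p=2$ for number fields, if one uses
Tate's theorem that $H^3(K,A)\to\bigoplus_{v|\infty}H^3(K_v,A)$
is bijective for a finite $G_K$-module $A$
(\cite{milne} I Theorem 4.10).
Indeed, $H^2(X)/2$ then injects into
$\bigoplus_{v|\infty}H^3(K_v,M(X)[2])$, by a map which factors through
$\bigoplus_{v|\infty}H^2(K_v,M(X))/2$.
The latter group is zero, because complex conjugations act trivially
on the divisible group $M(X)$.
So $H^2(X)$ is divisible, and Lemma \ref{finite} (2) and
Proposition \ref{mult} hold for $p=2$.
Hence the formula in (1) is exact as soon as the Birch-Tate formula
is exact for the intermediate fields of $L/K$;
for this see \cite{chen} Theorem 2.1.
We also note that the motivic interpretation serves only to identify
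$K^T(K)[p^\infty]$ with $H^1(X)$ in \S\ref{sect:integral}.
The comparison which removes this hypothesis in case (1)
is \cite{chen} Theorem 6.8, and we do not reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bt}
H. Bass and J. Tate, \emph{The Milnor ring of a global field},
Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973,
349--446.

\bibitem{chen}
X. Chen, \emph{Special values of zeta functions, higher Fitting ideals
and the Birch--Tate formula for tori}, arXiv:2612.06070.

\bibitem{cl}
J. Coates and S. Lichtenbaum, \emph{On $l$-adic zeta functions},
Ann. of Math. 98 (1973), 498--550.

\bibitem{garland}
H. Garland, \emph{A finiteness theorem for $K_2$ of a number field},
Ann. of Math. 94 (1971), 534--548.

\bibitem{gs}
T. Geisser and T. Suzuki, \emph{Special values of $L$-functions of
one-motives over function fields}, arXiv:2009.14504.

\bibitem{lich1}
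S. Lichtenbaum, \emph{The construction of weight-two arithmetic
cohomology}, Invent. Math. 88 (1987), 183--215.

\bibitem{lich2}
S. Lichtenbaum, \emph{New results on weight-two motivic cohomology},
The Grothendieck Festschrift III, Birkh\"auser, 1990, 35--55.

\bibitem{milne}
J. S. Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem{moore}
C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups},
Publ. Math. IH\'ES 35 (1968).

\bibitem{ono}
T. Ono, \emph{Arithmetic of algebraic tori},
Ann. of Math. 74 (1961), 101--139.

\bibitem{serre-rep}
J.-P. Serre, \emph{Linear representations of finite groups},
Springer, 1977.

\bibitem{serre-gc}
J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{siegel}
C. L. Siegel, \emph{\"Uber die Fourierschen Koeffizienten von Modulformen},
Nachr. Akad. Wiss. G\"ottingen (1970), 15--56.

\bibitem{somekawa}
M. Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian
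varieties}, $K$-Theory 4 (1990), 105--119.

\bibitem{swan}
R. G. Swan, \emph{The Grothendieck ring of a finite group},
Topology 2 (1963), 85--110.

\bibitem{tate70}
J. Tate, \emph{Symbols in arithmetic}, Actes du Congr\`es International
des Math\'ematiciens (Nice, 1970), Tome 1, 201--211.

\bibitem{tate76}
J. Tate, \emph{Relations between $K_2$ and Galois cohomology},
Invent. Math. 36 (1976), 257--274.

\bibitem{tran}
M.-H. Tran, \emph{Weil-\'etale cohomology and special values of
$L$-functions}, arXiv:1611.01720.

\bibitem{weil}
A. Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es
qui s'en d\'eduisent}, Hermann, 1948.

\bibitem{wiles}
A. Wiles, \emph{The Iwasawa conjecture for totally real fields},
Ann. of Math. 131 (1990), 493--540.

\bibitem{yamazaki}
T. Yamazaki, \emph{Milnor $K$-group attached to a torus and Birch-Tate
conjecture}, arXiv:0804.3260 (April 2008).

\end{thebibliography}

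\end{document}
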